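\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Bel}{\mathbb{B}}
\newcommand{\CB}{\mathbb{CB}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PR}{\mathbf{PR}}
\newcommand{\WR}{\mathbf{WR}}

\title{Optimism and Pessimism under Ignorance:\\ One Type per Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We revisit finite games in which beliefs are sets of opponents' action profiles. \citet{GZ} show that optimism and common belief in optimism is characterized by Point Rationalizability, and its pessimistic counterpart by Wald Rationalizability, with matching statements at every finite order. We give a short proof of the full result. We attach to each action one belief that justifies it in every round it survives, and we read these beliefs as types of the universal possibility structure. A single induction shows that the same types work at all finite orders, hence also under common belief. The proof needs (i) no closedness or compactness argument, (ii) no fixed point of the elimination procedure, and (iii) no lemma transferring epistemic events between structures.
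\end{abstract}

\section{Introduction}

\subsection{Motivation \& Results}

A player acts under \emph{ignorance} when all she can say about her opponents is which of their action profiles she regards as possible. She is an optimist if she ranks her actions by their best possible outcomes, and a pessimist if she ranks them by their worst ones. The main result of \citet[Theorems 2 and 3]{GZ}, henceforth GZ,\footnote{Numbers of results and sections refer to the final arXiv version of GZ.} describes what such players can do when they reason about each other's attitudes. It has two parts. First, in every possibility structure, $n$ orders of belief in optimism (resp., pessimism) confine optimists (resp., pessimists) to the actions that survive $n+1$ rounds of Point (resp., Wald) Rationalizability, and common belief confines them to the actions that survive all rounds. Second, in the universal structure all these bounds are attained.

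The work lies in the second part. For a surviving action, GZ construct a supporting type at each order $n$. Since this type depends on $n$, common belief calls for a further argument: they prove that all the events involved are closed and then extract a type by compactness.

We choose the type before the order. The beliefs that justify a given action in successive rounds form a decreasing sequence of finite sets, so one belief does the job for as long as the action survives. Let the type attached to the action hold that belief, and let it ascribe to each opponent's action the type attached to \emph{that} action. One induction shows that these types support every action up to the right order. As they do not depend on the order, nothing remains to be proved for common belief. This gives Theorem~\ref{th:main}, which holds for an arbitrary decision criterion and contains both theorems of GZ.

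\subsection{Related Literature}

The framework is due to \citet{MMP}, and \citet{Mariotti} gave an earlier possibilistic foundation for the Point Rationalizability of \citet{Bernheim}. Our proof of the first part is the usual induction, as in GZ. For the second part we know of three routes, the last two developed for other models of belief.

The first is the route of GZ described above, in the tradition of \citet{TW}. It takes one induction to construct types, another to prove closedness, and a compactness argument.

The second builds a finite structure, proves by induction that the bounds are attained there, and shows by a second induction that a morphism into the large structure preserves the epistemic events. See \citet[Lemma 1 and the proof of Theorem 1]{CDV}, and also \citet{FK}.

The third starts from a set with the best-reply property and uses its actions as types or states. It goes back to \citet{BD}; see \citet{DS} for a survey and \citet{AZ} for possibility correspondences. The version closest to ours is that of \citet[Section 1.1]{Zoble26}, who selects a probabilistic belief for each action in such a set, lifts the selection to the universal structure by the Type Lift Lemma of \citet{Zoble25}, and runs an induction there. This route addresses common belief. To obtain the full statement of GZ from it, one must identify the limit of the procedure with a best-reply set and treat the finite orders separately.

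None of our ingredients is new on its own. Lemma~\ref{lem:types} is the finite, possibilistic analogue of Zoble's lemma, and giving an eliminated action a belief from the last round it survives is a familiar device in constructions of finite structures (cf.\ \citealp{Perea,FK}). The simplification comes from combining them. With that choice of beliefs, the one induction of the third route proves the entire second part, and the remaining steps of all three routes can be dropped.

\subsection{Synopsis}

Section~\ref{sec:primitives} sets up the model and Section~\ref{sec:main} states the theorem. Section~\ref{sec:discussion} contains complements on which the theorem does not depend. Proofs are in Appendix~\ref{app:proofs}.

\section{Primitive Objects}
\label{sec:primitives}

Fix a game $\Gamma:=\langle I,(A_i,u_i)_{i\in I}\rangle$ with finitely many players, finite nonempty action sets $A_i$, and ordinal utilities $u_i:A\to\mathbb{R}$. For sets $(X_i)_{i\in I}$ we write $X:=\prod_i X_i$ and $X_{-i}:=\prod_{j\neq i}X_j$, and profiles of maps act coordinatewise. We let $\bN:=\{0,1,\dots\}$, and $\K(X)$ is the space of nonempty compact subsets of $X$ with the Hausdorff (Vietoris) topology. A \emph{belief} of player $i$ is an element of $\K(A_{-i})$, that is, a nonempty subset of $A_{-i}$.

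\begin{definition}[Possibility Structure]
A \emph{possibility structure} consists of a nonempty compact Hausdorff space of types $T_i$ and a continuous map $\pi_i:T_i\to\K(A_{-i}\times T_{-i})$ for every $i\in I$. We put $\Omega_i:=A_i\times T_i$ and $\varphi_i(t_i):=\proj_{A_{-i}}\pi_i(t_i)$.
\end{definition}

The \emph{universal} structure $\mathfrak{P}^*=(T_i^*,\pi_i^*)_{i\in I}$ is the structure of belief hierarchies of \citet{MMP}. We use only its universal property, \emph{terminality}: for every possibility structure $(T_i,\pi_i)_{i\in I}$ there are maps $\tau_i:T_i\to T_i^*$ such that, for all $i$ and $t_i$,
\begin{equation}
\label{eq:terminal}
\pi_i^*(\tau_i(t_i))=\{(a_{-i},\tau_{-i}(t_{-i})) : (a_{-i},t_{-i})\in\pi_i(t_i)\}.
\end{equation}
In fact we need only the following special case, which Section~\ref{sec:explicit} also verifies directly by writing down the types.

\begin{lemma}[One Type per Action]
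\label{lem:types}
Given maps $\beta_i:A_i\to\K(A_{-i})$, $i\in I$, there are maps $\tau_i:A_i\to T_i^*$ such that, for all $i$ and $a_i$,
\begin{equation}
\label{eq:types}
\pi_i^*(\tau_i(a_i))=\{(b_{-i},\tau_{-i}(b_{-i})) : b_{-i}\in\beta_i(a_i)\}.
\end{equation}
\end{lemma}

A \emph{decision criterion} is any profile $\rho$ of maps $\rho_i:\K(A_{-i})\to 2^{A_i}$. The optimistic and the pessimistic criteria are
\[
\rho_i^{\max}(\kappa):=\argmax_{a_i\in A_i}\,\max_{b_{-i}\in\kappa}u_i(a_i,b_{-i}),
\qquad
\rho_i^{\min}(\kappa):=\argmax_{a_i\in A_i}\,\min_{b_{-i}\in\kappa}u_i(a_i,b_{-i}).
\]
In a possibility structure, the event that everybody follows $\rho$ and the event that everybody believes a set $F\subseteq\Omega$ are, respectively,\footnote{GZ state the formula for $\Bel$ for compact events. It makes sense for every subset of $\Omega$, so we obtain the same sets $\CB^n(\E)$ without having to know that they are closed.}
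\begin{align*}
\E&:=\{(a,t)\in\Omega : a_i\in\rho_i(\varphi_i(t_i))\text{ for every } i\},\\
\Bel(F)&:=\{(a,t)\in\Omega : \pi_i(t_i)\subseteq\proj_{\Omega_{-i}}F\text{ for every } i\}.
\end{align*}
For $\rho^{\max}$ the event $\E$ is \emph{optimism}, $\mathsf{O}$, and for $\rho^{\min}$ it is \emph{pessimism}, $\mathsf{P}$.

\begin{definition}[$\E$ and Common Belief in $\E$]
Let $\CB^{-1}(\E):=\Omega$ and
\[
\CB^n(\E):=\E\cap\Bel(\CB^{n-1}(\E))\quad(n\in\bN),
\qquad
\CB^\infty(\E):=\bigcap_{n\in\bN}\CB^n(\E).
\]
\end{definition}

Since $\Bel(\Omega)=\Omega$, we have $\CB^0(\E)=\E$, so the indexing agrees with GZ. Their events $\mathsf{OCBO}$ and $\mathsf{PCBP}$ are $\CB^\infty(\mathsf{O})$ and $\CB^\infty(\mathsf{P})$.

\section{Characterizing Optimism \& Pessimism}
\label{sec:main}

\subsection{The Algorithms}

\begin{definition}[$\rho$-Rationalizability]
Let $\R_i^0:=A_i$ and, for $n\in\bN$ and $a_i\in A_i$,
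\begin{align*}
J_i^n(a_i)&:=\{\kappa\in\K(A_{-i}) : \kappa\subseteq\R_{-i}^n,\ a_i\in\rho_i(\kappa)\},\\
\R_i^{n+1}&:=\{a_i\in\R_i^n : J_i^n(a_i)\neq\emptyset\}.
\end{align*}
Finally, let $\R^\infty:=\bigcap_{n\in\bN}\R^n$.
\end{definition}

The sets $\R^n_i$ decrease with $n$, hence so do the sets $J_i^n(a_i)$ of justifying beliefs. An action that passes the test of one round therefore passes all the earlier tests, that is,
\begin{equation}
\label{eq:survive}
a_i\in\R_i^{n+1}\iff J_i^n(a_i)\neq\emptyset .
\end{equation}

\emph{Wald Rationalizability}, $\WR$, is by definition this procedure for $\rho^{\min}$. \emph{Point Rationalizability}, $\PR$, is the procedure for $\rho^{\max}$ with only singletons $\kappa$ allowed. By the next observation, made in GZ (Section 7.1), this restriction changes no round, so $\PR$ is $\rho^{\max}$-Rationalizability.

\begin{lemma}[Point Beliefs]
\label{lem:point}
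If $a_i\in\rho_i^{\max}(\kappa)$, then $a_i\in\rho_i^{\max}(\{b_{-i}\})$ for some $b_{-i}\in\kappa$.
\end{lemma}

\subsection{The Characterization}

The two theorems of GZ are the cases $(\E,\R)=(\mathsf{O},\PR)$ and $(\E,\R)=(\mathsf{P},\WR)$ of the following statement.

\begin{theorem}[Foundation of $\rho$-Rationalizability]
\label{th:main}
Fix a game $\Gamma$ and a decision criterion $\rho$.
\begin{itemize}
\item[i)] In every possibility structure,
\[
\proj_A\CB^n(\E)\subseteq\R^{n+1}\ \text{ for all } n\in\bN,
\qquad
\proj_A\CB^\infty(\E)\subseteq\R^\infty .
\]
\item[ii)] In the universal possibility structure $\mathfrak{P}^*$,
\[
\proj_A\CB^n(\E)=\R^{n+1}\ \text{ for all } n\in\bN,
\qquad
\proj_A\CB^\infty(\E)=\R^\infty .
\]
\end{itemize}
\end{theorem}

Call a belief \emph{lasting} for $a_i$ if it belongs to every nonempty $J_i^n(a_i)$. Part (ii) is proved by applying Lemma~\ref{lem:types} to a choice of lasting beliefs. The leading example of GZ shows how the resulting types behave.

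\begin{example}[Lasting Beliefs]
Player 1 chooses a row and player 2 a column:
\[
\begin{array}{c|ccc}
 & L & C & R\\ \hline
U & 2,3 & 3,2 & 1,1\\
M & 4,3 & 1,1 & 4,0\\
D & 2,0 & 2,2 & 1,1
\end{array}
\qquad\qquad
\begin{array}{ll}
\beta_1(U)=\{C\}, & \beta_2(L)=\{M\},\\
\beta_1(M)=\{L\}, & \beta_2(C)=\{D\},\\
\beta_1(D)=\{L,C\}, & \beta_2(R)\text{ arbitrary}.
\end{array}
\]
These beliefs are lasting for both criteria. The belief $\{R\}$ also justifies $M$, but it is not lasting, because $R$ is deleted in the first round.

Under optimism no belief justifies $D$. The types attached to $C$ and $U$ reach this mistake in one and two steps, along $U\to C\to D$, and accordingly $C$ and $U$ survive exactly one and two rounds. The types attached to $M$ and $L$ refer only to each other, and $\PR^\infty=\{(M,L)\}$. Under pessimism $\{L,C\}$ justifies $D$, so no mistake can be reached from any action other than $R$, and $\WR^\infty=\{U,M,D\}\times\{L,C\}$. \hfill$\diamond$
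\end{example}

\section{Discussion}
\label{sec:discussion}

\subsection{The Types Written Out}
\label{sec:explicit}

No limit argument is concealed in our use of terminality: Lemma~\ref{lem:types} can be read off the definition of a hierarchy. Put $X_i^0:=A_{-i}$ and $X_i^{k+1}:=X_i^k\times\prod_{j\neq i}\K(X_j^k)$. A \emph{coherent hierarchy} of player $i$ is a sequence $h_i=(h_i^k)_{k\in\bN}$ with $h_i^k\in\K(X_i^k)$ and $\proj_{X_i^k}h_i^{k+1}=h_i^k$. Its possibility set is
\[
\pi_i^*(h_i):=\{(b_{-i},h_{-i}) : (b_{-i},h_{-i}^0,\dots,h_{-i}^{k-1})\in h_i^k\text{ for every } k\in\bN\},
\]
and $(T_i^*)_{i\in I}$ is the largest family of sets of coherent hierarchies such that $\pi_i^*(h_i)\subseteq A_{-i}\times T_{-i}^*$ whenever $h_i\in T_i^*$. Given $\beta$, define $\tau_i^0(a_i):=\beta_i(a_i)$ and, recursively,
\[
\tau_i^k(a_i):=\{(b_{-i},\tau_{-i}^0(b_{-i}),\dots,\tau_{-i}^{k-1}(b_{-i})) : b_{-i}\in\beta_i(a_i)\}.
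\]
Deleting the last coordinate shows that $\tau_i(a_i):=(\tau_i^k(a_i))_{k\in\bN}$ is coherent. A pair $(b_{-i},h_{-i})$ lies in its possibility set exactly when $b_{-i}\in\beta_i(a_i)$ and $h_{-i}^k=\tau_{-i}^k(b_{-i})$ for all $k$. This is \eqref{eq:types}, which in turn gives $\tau_i(A_i)\subseteq T_i^*$ by maximality.

\subsection{Other Decision Criteria}

Theorem~\ref{th:main} assumes nothing about $\rho$, so different players may follow different criteria. If $\rho_i(\kappa)$ is the set of actions that no pure action weakly dominates on $\kappa$, we obtain the foundation of B\"orgers Rationalizability in GZ (Theorem 8); see also \citet{BT}. If $\rho_i(\kappa)=\rho_i^{\max}(\kappa)\cup\rho_i^{\min}(\kappa)$, the procedure is $\WR$, by Lemma~\ref{lem:point} and because the two criteria agree on singletons. This recovers their result on players each of whom is an optimist or a pessimist (Corollary 12).

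\subsection{Belief-Complete Structures}

GZ remark (Section 7.6) that their equalities also hold in every \emph{belief-complete} possibility structure, that is, whenever each $\pi_i$ is onto. The same induction gives this variant. Here compactness does enter, once, to supply a substitute for Lemma~\ref{lem:types}.\footnote{For probabilistic beliefs, \citet{FK} show that completeness without topological assumptions does not suffice.}

\begin{proposition}
\label{prop:complete}
The equalities of Theorem~\ref{th:main}(ii) hold in every belief-complete possibility structure.
\end{proposition}

\appendix
\section*{Appendix}
\section{Proofs}
\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:primitives}}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
Apply \eqref{eq:terminal} to the finite discrete structure with $T_i:=A_i$ and $\pi_i(a_i):=\{(b_{-i},b_{-i}) : b_{-i}\in\beta_i(a_i)\}$.
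\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
Let $b_{-i}$ maximize $u_i(a_i,\cdot)$ on $\kappa$. For every $a_i'\in A_i$,
\[
u_i(a_i,b_{-i})=\max_{\kappa}u_i(a_i,\cdot)\geq\max_{\kappa}u_i(a_i',\cdot)\geq u_i(a_i',b_{-i}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
We show that $\proj_A\CB^{n-1}(\E)\subseteq\R^n$ for every $n\in\bN$. This is trivial for $n=0$. Assume it for $n$, and let $(a,t)\in\CB^n(\E)$. For every $i$ we have $a_i\in\rho_i(\varphi_i(t_i))$ and
\[
\varphi_i(t_i)\subseteq\proj_{A_{-i}}\CB^{n-1}(\E)\subseteq\R^n_{-i}.
\]
So $\varphi_i(t_i)\in J_i^n(a_i)$, and $a\in\R^{n+1}$ by \eqref{eq:survive}. Intersecting over $n$ gives the inclusion for $\CB^\infty(\E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
For each $i$ and $a_i$, the sets $J_i^0(a_i)\supseteq J_i^1(a_i)\supseteq\cdots$ are finite. Choose $\beta_i(a_i)$ in the smallest nonempty one, or let it be any belief if all are empty. By \eqref{eq:survive}, for every $n\in\bN$,
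\begin{equation}
\label{eq:lasting}
a_i\in\R_i^{n+1}\ \Longrightarrow\ a_i\in\rho_i(\beta_i(a_i))\ \text{ and }\ \beta_i(a_i)\subseteq\R^n_{-i}.
\end{equation}
Take $\tau$ from Lemma~\ref{lem:types}. We claim that, for every $n\in\bN$,
\begin{equation}
\label{eq:claim}
a\in\R^n\ \Longrightarrow\ (a,\tau(a))\in\CB^{n-1}(\E).
\end{equation}
This is trivial for $n=0$. Assume it for $n$, and let $a\in\R^{n+1}$ and $i\in I$.
\begin{itemize}
\item By \eqref{eq:types}, $\varphi_i(\tau_i(a_i))=\beta_i(a_i)$. So $a_i\in\rho_i(\varphi_i(\tau_i(a_i)))$ by \eqref{eq:lasting}.
\item If $b_{-i}\in\beta_i(a_i)$, then $b:=(a_i,b_{-i})\in\R^n$ by \eqref{eq:lasting}, hence $(b,\tau(b))\in\CB^{n-1}(\E)$. So $\pi_i^*(\tau_i(a_i))\subseteq\proj_{\Omega_{-i}}\CB^{n-1}(\E)$ by \eqref{eq:types}.
\end{itemize}
Thus $(a,\tau(a))\in\E\cap\Bel(\CB^{n-1}(\E))=\CB^n(\E)$, which proves the claim.

It follows that $\R^{n+1}\subseteq\proj_A\CB^n(\E)$. If $a\in\R^\infty$, the single state $(a,\tau(a))$ lies in every $\CB^n(\E)$, so $\R^\infty\subseteq\proj_A\CB^\infty(\E)$. Part (i) gives the reverse inclusions.
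\end{proof}

\subsection{Proofs of Section~\ref{sec:discussion}}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Choose $\beta$ as above and let $\Theta:=\prod_{i}T_i^{A_i}$, a nonempty compact space. For $\theta,\theta'\in\Theta$, write $\theta\rhd\theta'$ if
\[
\pi_i(\theta_i(a_i))=\{(b_{-i},\theta'_{-i}(b_{-i})) : b_{-i}\in\beta_i(a_i)\}\quad\text{for all } i\text{ and } a_i .
\]
Both sides are continuous functions of $(\theta,\theta')$ with values in the Hausdorff space $\K(\Omega_{-i})$, so the relation $\rhd$ is closed. By belief-completeness, for every $\theta'$ there is a $\theta$ with $\theta\rhd\theta'$. Hence the sets
\[
\{(\theta^k)_{k\in\bN}\in\Theta^{\bN} : \theta^0\rhd\theta^1\rhd\dots\rhd\theta^m\},\qquad m\geq 1,
\]
are nonempty, closed and nested, and compactness yields an infinite chain $\theta^0\rhd\theta^1\rhd\cdots$.

Now replace \eqref{eq:claim} with the claim that $a\in\R^n$ implies $(a,\theta^k(a))\in\CB^{n-1}(\E)$ for every $k$. The inductive step for $\theta^k$ is the one above, with $\theta^k\rhd\theta^{k+1}$ in place of \eqref{eq:types} and the induction hypothesis applied to $\theta^{k+1}$. The equalities follow as before, with $\theta^0$ in place of $\tau$.
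\end{proof}

\end{document}
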